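\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divv}{div}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Xcal}{\mathfrak{X}}
\newcommand{\id}{\mathrm{id}}

\title[Well-posedness for semi-invariant metrics in one chart]{Well-posedness for semi-invariant Riemannian metrics in one chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In many models of compressible fluids and shallow water, the kinetic energy is a squared Sobolev $H^k$ norm of the velocity, with weights that depend on the density.
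Bauer and Modin proved that such models are locally well-posed in the smooth category, and globally so if $k$ is large, the weights are bounded below, and there is no potential.
We give a short proof of their theorem, carried out in one chart of the diffeomorphism group.
In this chart the kinetic energy is a local functional of order $k$.
Its Euler--Lagrange equation therefore has order $2k$ and is an ODE on a Sobolev space.
One translation identity gives both spatial smoothness and smooth dependence on the data.
Global existence follows because the time spent in the chart is bounded below in terms of the energy alone.
The proof also removes the restriction to a constant leading weight when $k=1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An ideal incompressible fluid moves along a geodesic in a group of diffeomorphisms.
Arnold~\cite{Ar} made this observation in 1966, and Ebin and Marsden~\cite{EM} turned it into an existence proof by showing that the geodesic equation is a smooth ODE on a Sobolev completion of the group.
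Their method now covers a large class of right invariant metrics; see the survey~\cite{Ko}.

When the kinetic energy depends on the density, only the volume preserving relabelings remain symmetries.
Bauer and Modin~\cite{BM} named such metrics \emph{semi-invariant} and proved a local and global well-posedness theorem for them.
Their proof, the only earlier one we know of, has four main ingredients.
A commutator argument shows that the spray, computed from the Eulerian equation, loses no derivatives.
The inertia operator is inverted by elliptic theory for non-smooth coefficients~\cite{Mu}.
Regularity is propagated by induction over the Sobolev order.
Global existence is deduced from the metric completeness of the group of $H^k$ diffeomorphisms~\cite{BV}.

We prove the theorem without any of these four ingredients.
We write the \emph{energy}, rather than the equation, in a chart at the identity, and we keep the initial density as a parameter.
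The solution can then be restarted from the identity at any time, so one chart is enough.
The steps relate to earlier work as follows.

\textbf{Local existence:}
The variational derivatives of a local functional of order $k$ have order at most $2k$, which is what the inverse of the inertia operator gains.
So there is no cancellation to look for.
Invertibility has to be checked only at the identity, where the coefficients are smooth.
The passage to Eulerian variables is the usual Euler--Poincar\'e calculation~\cite{HMR}.
Related counts of derivatives appear in shape analysis~\cite{BHM1}, and for right invariant metrics it is known that the commutator in the spray is a derivative of the conjugated inertia operator~\cite[\S3]{Ko}.

\textbf{Regularity:}
The idea of obtaining regularity from a symmetry of the flow is due to Ebin and Marsden~\cite{EM}.
Bruveris~\cite{Br} showed that for fully equivariant maps one Sobolev order suffices; see also~\cite{BHM2}.
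We use the version known in parabolic theory as Angenent's parameter trick~\cite{An}, with the truncated translations of Escher, Pr\"uss and Simonett~\cite{EPS} (see~\cite{Sh} for manifolds).
It turns the spatial variable into a parameter of the ODE, and so yields all derivatives at once.

\textbf{Global existence:}
For strong right invariant metrics, geodesic completeness can be proved by restarting at the identity after a uniform time~\cite{GR}.
Here the ODE changes at each restart, because the density does.
As in~\cite{BM} we compare with a right invariant metric, but we need only its continuity at the identity.
No estimate for the density is required.

\textbf{Shallow water equations:}
The Serre--Green--Naghdi (SGN) model is a motivating example in~\cite{BM}, but it is excluded from the theorem there.
Inci~\cite{In} later wrote the SGN system on the line as an analytic ODE, also with the initial depth as a parameter.
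Our argument includes this model with no extra work.

\subsection{Main results}

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $d$, with volume $\mu$ and Levi-Civita connection $\nabla$.
The $L^2$ pairing of tensor fields is $\pair{\cdot,\cdot}$.
We write $\Xcal(M)$ for the smooth vector fields and $P^\infty(M)$ for the smooth positive functions of integral one.
A \emph{differential operator of order at most $l$} is a possibly nonlinear map between (tuples of) tensor fields whose value at $x$ is a smooth function of the $l$-jet of the argument at $x$.
In coordinates it reads $f(x,w(x),\dots,\partial^l w(x))$, with $f$ smooth on an open set of jets; for densities this is the set of jets with positive value.

Fix an integer $k\ge1$, smooth weights $a_0,\dots,a_k\colon\RR_{>0}\to\RR_{\ge0}$, and a potential $V\colon P^\infty(M)\to\RR$ with variational derivative $W=\delta V/\delta\rho$.
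The Lagrangian
\[
L(u,\rho)=\frac12\sum_{i=0}^k\int_M a_i(\rho)\abs{\nabla^iu}^2\mu-V(\rho)
\]
has variational derivatives
\[
A(\rho)u=\sum_{i=0}^k(\nabla^i)^*\big(a_i(\rho)\nabla^iu\big),
\qquad
B(\rho,u)=\frac12\sum_{i=0}^k a_i'(\rho)\abs{\nabla^iu}^2-W(\rho)
\]
with respect to $u$ and $\rho$.
The associated initial value problem is
\begin{equation}\label{eq:pde}
\left\{
\begin{aligned}
&m_t+\nabla_um+(\divv u)m+(\nabla u)^\top m-\rho\nabla B(\rho,u)=0,\qquad m=A(\rho)u,\\
&\rho_t+\divv(\rho u)=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}
\right.
\end{equation}

\begin{example}
Constant weights and $V=0$ give the EPDiff equation.
\end{example}

\begin{example}\label{ex:sgn}
The choice $k=1$, $a_0(r)=r$, $a_1(r)=r^3/3$, $W(\rho)=\rho$ gives the SGN model in the form considered in~\cite{BM}.
For $d=1$ it is the classical SGN system.
\end{example}

\begin{maintheorem}
Let $k\ge1$, let $a_0$ and $a_k$ be positive, and let $W$ be a differential operator of order at most $2k-2$.
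\begin{enumerate}
\item For every $(\rho_0,u_0)\in P^\infty(M)\times\Xcal(M)$, problem~\eqref{eq:pde} has a unique maximal smooth solution.
Its interval of existence $J\ni0$ is open, and the solution is a smooth function of time and of the data in the Fr\'echet topology.
\item If moreover $k>d/2+1$, $V=0$, and $a_0\ge C_1$, $a_k\ge C_2$ for constants $C_1,C_2>0$, then $J=\RR$.
\end{enumerate}
\end{maintheorem}

This contains the Main Theorem of~\cite{BM}, which assumes in addition that $a_1$ is constant if $k=1$.
The two parts are Theorems~\ref{thm:local} and~\ref{thm:global} below.
The hypotheses in the first sentence of the theorem are in force from now on.

\section{Semi-invariant metrics in a chart}

\subsection{Background on function spaces}

We write $H^s$ for the Sobolev space of integer order $s$ of tensor fields on $M$, the type being clear from the context.
The proof uses the following textbook facts.

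\begin{enumerate}
\item[(F1)] If $q>d/2$, then $H^q$ embeds in $C^0$, and multiplication $H^q\times H^l\to H^l$ is bounded for $0\le l\le q$ \cite{IKT}.

\item[(F2)] If $s>d/2+l$, a differential operator of order at most $l$ is a smooth map into $H^{s-l}$ from the open subset of $H^s$ where it is defined \cite{Pa}.
Finite-dimensional parameters are allowed, since they can be regarded as constant functions.

\item[(F3)] A linear, formally self-adjoint elliptic operator of order $2k$ with smooth coefficients, which is injective on smooth fields, is an isomorphism $H^s\to H^{s-2k}$ for every $s$.
The norm $\norm{u}_{L^2}+\norm{\nabla^ku}_{L^2}$ is equivalent to the $H^k$ norm \cite[Ch.~III]{LM}.

\item[(F4)] A smooth ODE on an open subset of a Banach space has unique maximal solutions.
As a function of time, initial value and parameters, the solution is smooth and has an open domain.
A solution that converges in finite time to a point of the open subset can be continued \cite[Ch.~IV]{La}.

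\item[(F5)] A map from an open subset $\Lambda$ of a Fr\'echet space to the smooth tensor fields on $M$ is smooth if and only if it is smooth as a function on $\Lambda\times M$.
Composition of smooth maps and inversion of diffeomorphisms of $M$ are smooth in the Fr\'echet topology \cite{Ha,KM}.
\end{enumerate}

\subsection{Equation of motion}\label{sec:eq}

For a vector field $\xi$ put $\varphi_\xi(x)=\exp_x\xi(x)$.
Call $\xi$ \emph{admissible} if $\abs{\xi}+\abs{\nabla\xi}<\varepsilon_0$ everywhere.
We take $\varepsilon_0>0$ below the injectivity radius, and so small that the differential of $\varphi_\xi$ is invertible wherever this inequality holds and that $\varphi_\xi$ is a diffeomorphism for admissible $\xi$.
This is possible because $M$ is compact and the diffeomorphisms are open in the $C^1$ topology.
In this subsection all fields are smooth.

Let $j_\xi>0$ be the Jacobian, so that $\varphi_\xi^*\mu=j_\xi\mu$.
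A positive function $r$, an admissible field $\xi$ and a vector field $\eta$ determine \emph{Eulerian fields} $(\rho,u)$ by
\begin{equation}\label{eq:euler}
\rho\circ\varphi_\xi=\frac{r}{j_\xi},
\qquad
u\circ\varphi_\xi=\frac{\partial}{\partial\sigma}\Big|_{\sigma=0}\varphi_{\xi+\sigma\eta}.
\end{equation}
For $\xi=0$ these are $(r,\eta)$.
Given a tensor field $Y$, let $(\Pi_\xi Y)(x)$ be the parallel transport of $Y(\varphi_\xi(x))$ back to $x$ along the geodesic $\sigma\mapsto\exp_x\sigma\xi(x)$.
This operation preserves pointwise inner products.

\begin{lemma}\label{lem:chain}
We have
\[
\Pi_\xi u=E_\xi\eta,
\qquad
\Pi_\xi\nabla Y=D_\xi\Pi_\xi Y,
\qquad
D_\xi=\alpha_\xi\nabla+\beta_\xi,
\]
for bundle maps $E_\xi,\alpha_\xi,\beta_\xi$, with $E_\xi$ invertible.
As functions of $\xi$, the field $E_\xi$ is a differential operator of order $0$, and $j_\xi,\alpha_\xi,\beta_\xi$ are differential operators of order at most $1$.
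\end{lemma}

\begin{proof}
The map $E_\xi(x)$ is the differential of $\exp_x$ at $\xi(x)$, followed by parallel transport.
For the rest, write $\varphi=\varphi_\xi$ and use coordinates near $x$ and near $\varphi(x)$.
The invertible matrix $\partial\varphi$ and the Jacobian $j_\xi$ are smooth functions of $(x,\xi,\partial\xi)$.
Also $Y\circ\varphi=c(x,\xi)\,\Pi_\xi Y$ for a smooth invertible matrix function $c$.
Insert this in the chain rule
\[
(\nabla Y)\circ\varphi=\partial(Y\circ\varphi)\,(\partial\varphi)^{-1}+(\Gamma\circ\varphi)(Y\circ\varphi),
\]
where $\Gamma$ stands for the Christoffel symbols, and transport the result to $x$.
\end{proof}

By the lemma and a change of variables, the kinetic energy $\frac12\pair{A(\rho)u,u}$ equals
\begin{equation}\label{eq:T}
T(r,\xi,\eta)=\frac12\sum_{i=0}^k\int_M a_i(r/j_\xi)\,\abs{D_\xi^i(E_\xi\eta)}^2\,j_\xi\,\mu .
\end{equation}
It is quadratic in $\eta$.
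Define the momentum and the two forces by
\[
K(r,\xi)\eta=\frac{\delta T}{\delta\eta},
\qquad
F(r,\xi,\eta)=\frac{\delta T}{\delta\xi},
\qquad
G(r,\xi)=r\,E_\xi^\top\,\Pi_\xi\nabla\big(W(\rho)\big).
\]
With $r$ independent of time, the Euler--Lagrange equation is $(K\xi_t)_t=F-G$, that is,
\begin{equation}\label{eq:EL}
K(r,\xi)\,\xi_{tt}=Q(r,\xi,\xi_t),
\qquad
Q(r,\xi,\eta):=F-G-\big(\partial_\xi K[\eta]\big)\eta .
\end{equation}
Here $\partial_\xi K[\eta]$ is the derivative of $K$ with respect to $\xi$ in the direction $\eta$.

\begin{theorem}\label{thm:EL}
\leavevmode
\begin{enumerate}
\item The maps $K(r,\xi)\eta$ and $Q(r,\xi,\eta)$ are differential operators of order at most $2k$ in $(r,\xi,\eta)$, and $K(r,0)=A(r)$.
\item Let $\xi(t)$ be a smooth path of admissible fields with $\xi(0)=0$ and $\xi_t(0)=u_0$, and let $r=\rho_0$.
The Eulerian fields of $(r,\xi,\xi_t)$ solve~\eqref{eq:pde} if and only if $\xi$ solves~\eqref{eq:EL}.
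\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem:chain} and induction, $D_\xi^i(E_\xi\eta)$ has order at most $i$ in $(\xi,\eta)$.
Since $k\ge1$, the integrand of~\eqref{eq:T} has order at most $k$.
A variational derivative is obtained by at most $k$ integrations by parts, so $K\eta$ and $F$ have order at most $2k$.
Linearization does not raise the order, so the same holds for $(\partial_\xi K[\eta])\eta$.

The operator $\rho\mapsto\nabla(W(\rho))$ has order at most $2k-1$.
Hence $G$ is a smooth pointwise function of $r$, $\xi$ and the tensors $\Pi_\xi\nabla^i\rho=D_\xi^i(r/j_\xi)$ with $i\le 2k-1$.
These have order at most $2k$ in $(r,\xi)$.
Finally, $T(r,0,\eta)=\frac12\pair{A(r)\eta,\eta}$ gives $K(r,0)=A(r)$.

(2) By~\eqref{eq:euler}, $\varphi=\varphi_{\xi(t)}$ is the flow of $u$ and $\varphi^*(\rho\mu)=\rho_0\mu$.
The latter identity is equivalent to the continuity equation with initial value $\rho_0$.

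Let $R$ be the left side of the first equation in~\eqref{eq:pde}.
Vary the path to $\xi+\sigma\zeta$, where $\zeta$ has compact support in time, and define $w$ by $w\circ\varphi=\partial_\sigma\varphi$ at $\sigma=0$.
Then $\Pi_\xi w=E_\xi\zeta$.
Equality of the mixed derivatives of $\varphi$ in $t$ and $\sigma$, and the identity $\varphi^*(\rho\mu)=\rho_0\mu$, give
\[
\partial_\sigma u=w_t+\nabla_uw-\nabla_wu,
\qquad
\partial_\sigma\rho=-\divv(\rho w).
\]
The kinetic energy has variational derivatives $m$ and $B+W$ with respect to $u$ and $\rho$.
So the first variation of $\int T\,\ud t$ is
\[
\int\Big(\pair{m,\,w_t+\nabla_uw-\nabla_wu}-\pair{B+W,\divv(\rho w)}\Big)\ud t
=\int\pair{\rho\nabla W-R,\,w}\ud t .
\]
Computed in the chart, the same variation is $\int\pair{F-(K\xi_t)_t,\zeta}\ud t$.
A change of variables gives $\pair{\rho\nabla W,w}=\pair{G,\zeta}$.
Therefore
\[
\int\pair{R,w}\ud t=\int\pair{K\xi_{tt}-Q,\,\zeta}\ud t .
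\]
Since $\zeta\mapsto w$ is a bijection of test fields, $R=0$ if and only if~\eqref{eq:EL} holds.
\end{proof}

\begin{remark}
For Example~\ref{ex:sgn} on the circle, where $j=1+\xi_x$, equation~\eqref{eq:EL} reads
\[
r\,\xi_{tt}-\Big(\frac{r^3}{3j^4}\,\xi_{ttx}\Big)_x
=-\Big(\frac{2r^3}{3j^5}\,\xi_{tx}^2+\frac{r^2}{2j^2}\Big)_x .
\]
Both sides have spatial order two.
Thus the SGN metric causes no loss of derivatives, in agreement with~\cite{In} and contrary to a remark in the introduction of the arXiv version of~\cite{BM}.
\end{remark}

We can now state part (1) of the Main Theorem in its precise form.
Put $Z=P^\infty(M)\times\Xcal(M)$, an open subset of an affine Fr\'echet space.

\begin{theorem}[Local well-posedness]\label{thm:local}
For each $z=(\rho_0,u_0)\in Z$, problem~\eqref{eq:pde} has a unique maximal smooth solution $t\mapsto\Phi_t(z)$, defined on an interval $J(z)\ni0$.
The set $\{(t,z):t\in J(z)\}$ is open in $\RR\times Z$, and $\Phi$ is a smooth map from this set to $Z$.
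\end{theorem}

The proof is given at the end of the next subsection, after we have solved~\eqref{eq:EL} in a Sobolev space.

\subsection{Sobolev completion}\label{sec:sobolev}

We work at a single Sobolev order $s$, in one of two cases:
\[
\text{(a)}\quad s>d/2+2k;
\qquad\qquad
\text{(b)}\quad s=k>d/2+1\ \text{ and }\ V=0 .
\]
Case (a) gives the local result and case (b) the global one.
In case (b) we regard $H^{s-2k}=H^{-k}$ as the dual of $H^k$, and variational derivatives as linear functionals.

The regularity argument needs one parameter.
Let $\psi_\tau$ be a smooth family of diffeomorphisms of $M$, indexed by $\tau$ near $0\in\RR^d$, with $\psi_0=\id$.
Carry out the construction of Section~\ref{sec:eq} for the pulled back metric $\psi_\tau^*g$ and operator $\psi_\tau^*\circ W\circ(\psi_\tau^*)^{-1}$, with the same $\varepsilon_0$.
Each resulting differential operator is the conjugate of the original one by $\psi_\tau^*$.
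It therefore has the same order, and its defining function depends smoothly on $\tau$.
We suppress $\tau$ in the notation; the original problem is $\tau=0$.

\begin{theorem}\label{thm:ode}
In both cases, $K$ and $Q$ extend to smooth maps with values in $\mathcal L(H^s,H^{s-2k})$ and $H^{s-2k}$, respectively, on the open set of all $(\tau,r,\xi,\eta)$ with $r,\xi,\eta\in H^s$, $r>0$ and $\xi$ admissible.
If $r$ is smooth, then $K(r,0)$ is invertible.
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:EL}(1) and (F2), $K\eta$ and $Q$ are smooth with values in $H^{s-2k}$.
The operator $K$ is the $\eta$-derivative of $K\eta$, so it is smooth in the operator norm.

(b) By Lemma~\ref{lem:chain} and (F2), $E_\xi$ is smooth with values in $H^k$, while $\alpha_\xi$, $\beta_\xi$ and the weights $a_i(r/j_\xi)j_\xi$ are smooth with values in $H^{k-1}\subset C^0$.
(The dependence of the connection on $\tau$ is absorbed in $\beta_\xi$, and that of the inner product and the volume in the weights.)
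By (F1), $E_\xi\eta$ is smooth with values in $H^k$, and $D_\xi Y\in H^{l-1}$ depends smoothly on $\tau$, $\xi\in H^k$ and $Y\in H^l$, for $1\le l\le k$.
So each $D_\xi^i(E_\xi\eta)$ with $i\le k$ is smooth with values in $L^2$, and~\eqref{eq:T} defines a smooth function $T$.
Its derivatives $K=\partial_\eta^2T$, $\partial_\xi K$ and $F=\partial_\xi T$ are then smooth.
As $G=0$, so is $Q$.

For smooth $r$, the operator $K(r,0)=A(r)$ has smooth coefficients and is formally self-adjoint.
It is elliptic because $a_k>0$, and injective because $\pair{A(r)u,u}\ge\int_M a_0(r)\abs{u}^2\mu$.
By (F3) it is invertible.
\end{proof}

Invertible operators form an open set, on which inversion is smooth.
On the open set where $K$ is invertible we thus have the smooth ODE
\begin{equation}\label{eq:ode}
\xi_{tt}=K(r,\xi)^{-1}Q(r,\xi,\xi_t),
\qquad
\xi(0)=0,\quad \xi_t(0)=v .
\end{equation}
By (F4), its maximal solution $\Xi(t,\tau,r,v)\in H^s$ has an open domain and is smooth in all arguments.
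Lemma~\ref{lem:noloss} in the appendix deduces from this that, for smooth data, $\Xi(t,0,\rho_0,u_0)$ is smooth as a map into $\Xcal(M)$, for as long as it exists in $H^s$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $s$ as in case (a).

\emph{Existence.}
By Theorem~\ref{thm:ode} and Lemma~\ref{lem:noloss}, each point of $Z$ has a neighborhood $U$ and a $\delta>0$ such that $\xi=\Xi(t,0,\rho_0,u_0)$ is a smooth map $(-\delta,\delta)\times U\to\Xcal(M)$.
The Eulerian fields of $(\rho_0,\xi,\xi_t)$ solve~\eqref{eq:pde} by Theorem~\ref{thm:EL}(2).
By~\eqref{eq:euler} and (F5), they define a smooth map $(-\delta,\delta)\times U\to Z$.

\emph{Uniqueness.}
Let $(\rho,u)$ be any smooth solution.
For small $\abs t$, the flow of $u$ is $\varphi_{\xi(t)}$ for a smooth path of admissible fields with $\xi(0)=0$.
By the continuity equation, $(\rho,u)$ are the Eulerian fields of $(\rho_0,\xi,\xi_t)$.
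So $\xi$ solves~\eqref{eq:ode} for small $\abs t$, and is determined there by the data.
Since~\eqref{eq:pde} is autonomous, the set of times at which two solutions agree is open.
It is also closed.
Hence the local solutions glue to a unique maximal one.

\emph{Smooth dependence.}
Let $t_0\in J(z_0)$.
Cover the compact piece of orbit from $z_0$ to $\Phi_{t_0}(z_0)$ by finitely many neighborhoods $U$ as above, and choose $n$ so that $\abs{t_0}/n$ is smaller than each of their $\delta$'s.
Then $\Phi_t(z)=(\Phi_{t/n})^n(z)$ is defined and smooth for $(t,z)$ near $(t_0,z_0)$.
\end{proof}

\subsection{Geodesic completeness}

\begin{theorem}[Global well-posedness]\label{thm:global}
If $k>d/2+1$, $V=0$, $a_0\ge C_1>0$ and $a_k\ge C_2>0$, then $J(z)=\RR$ for every $z\in Z$.
\end{theorem}

\begin{proof}
We use case (b), with $\tau=0$.
Let $\bar T$ be the functional~\eqref{eq:T} for the constant weights $(C_1,0,\dots,0,C_2)$.
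Then $T\ge\bar T$, and $\bar T$ does not involve $r$.
The quadratic form $\bar T(\xi,\cdot)$ on $H^k$ is coercive at $\xi=0$ by (F3), and it is continuous in $\xi$ in the operator norm by Theorem~\ref{thm:ode}.
So there are $\varepsilon,c>0$, \emph{independent of $r$}, such that the ball $\mathcal B=\{\norm{\xi}_{H^k}\le\varepsilon\}$ consists of admissible fields and
\begin{equation}\label{eq:coercive}
T(r,\xi,\eta)\ge\bar T(\xi,\eta)\ge c\,\norm{\eta}_{H^k}^2
\qquad(\xi\in\mathcal B).
\end{equation}
By the Riesz representation theorem, $K(r,\xi)$ is invertible for all $\xi\in\mathcal B$.

Let $\xi$ solve~\eqref{eq:ode} with $(r,v)=(\rho_0,u_0)\in Z$, on its maximal forward interval $[0,t_*)$.
From $2T=\pair{K\xi_t,\xi_t}$ and $(K\xi_t)_t=F$ we get
\[
2\frac{\ud T}{\ud t}=\pair{F,\xi_t}+\pair{K\xi_t,\xi_{tt}}=\frac{\ud T}{\ud t}.
\]
Thus $T$ keeps its initial value $e=\frac12\pair{A(\rho_0)u_0,u_0}$.
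We claim that
\[
t_*>\delta:=\frac{\varepsilon}{1+\sqrt{e/c}} .
\]
Suppose that $t_*\le\delta$.
While $\xi$ stays in $\mathcal B$, inequality~\eqref{eq:coercive} gives $\norm{\xi_t}_{H^k}\le\sqrt{e/c}$, and hence $\norm{\xi}_{H^k}\le\delta\sqrt{e/c}<\varepsilon$.
So $\xi$ stays in $\mathcal B$ on all of $[0,t_*)$ and is Lipschitz there.
It therefore extends to a continuous path $[0,t_*]\to\mathcal B$.
On this compact path the continuous maps $K^{-1}$ and $\partial_\xi K$ are bounded.
Since $\pair{F,\zeta}=\frac12\pair{(\partial_\xi K[\zeta])\xi_t,\xi_t}$, we have
\[
\norm{\xi_{tt}}_{H^k}\le\tfrac32\,\norm{K^{-1}}\,\norm{\partial_\xi K}\,\norm{\xi_t}_{H^k}^2 .
\]
So $\xi_{tt}$ is bounded, and $\xi_t$ also converges as $t\to t_*$.
By (F4) the solution continues past $t_*$.
This contradiction proves the claim.

By Lemma~\ref{lem:noloss}, $\xi$ is smooth on $[0,\delta]\times M$.
By Theorem~\ref{thm:EL}(2) it yields a smooth solution of~\eqref{eq:pde} on $[0,\delta]$, with constant energy $\frac12\pair{A(\rho)u,u}=e$.
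The time $\delta$ depends on the data only through $e$.
We may therefore restart from $(\rho(\delta),u(\delta))$ with the same $\delta$, and by induction $J(z)\supset[0,\infty)$.
The same argument applies to negative times.
\end{proof}

\subsection{Outlook}

The count of derivatives in Theorem~\ref{thm:EL} rests on the locality of the energy, so it does not apply as it stands to metrics of fractional order.
The uniform lower bounds on $a_0$ and $a_k$ enter only in~\eqref{eq:coercive}, where they make $\varepsilon$ and $c$ independent of the density.
The question in~\cite{BM} whether positivity of $a_k$ suffices for global existence is not addressed here.
Neither are the results of that paper beyond its Main Theorem, such as the description of the metric completion.

\appendix

\section{No loss of regularity}

The following lemma uses only the smoothness of the solution map $\Xi$ of~\eqref{eq:ode}.
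It holds in both cases (a) and (b) of Section~\ref{sec:sobolev}.

\begin{lemma}\label{lem:noloss}
Let $\mathcal O\subset\RR\times Z$ be the open set of all $(t,\rho_0,u_0)$ for which the $H^s$ solution $\xi(t)=\Xi(t,0,\rho_0,u_0)$ exists.
Then $(t,\rho_0,u_0)\mapsto\xi(t)$ is a smooth map $\mathcal O\to\Xcal(M)$.
\end{lemma}

\begin{proof}
Fix $x_0\in M$, coordinates around $x_0$, and a smooth function $\chi$ that has compact support in the coordinate patch and equals $1$ near $x_0$.
For small $\tau\in\RR^d$, the map
\[
\psi_\tau(x)=x+\chi(x)\tau,
\]
extended by the identity, is a diffeomorphism of $M$.
We use this family in Section~\ref{sec:sobolev}.

For each fixed $\tau$, the pullback $\psi_\tau^*$ is a linear isomorphism of $H^s$.
Since $\psi_\tau$ is an isometry from $(M,\psi_\tau^*g)$ to $(M,g)$, the pullback carries the admissible fields and the maps $T$, $K$, $Q$ for the parameter $0$ to those for the parameter $\tau$.
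For the maps, this holds on smooth arguments by construction, and on $H^s$ by density.
In particular, invertibility of $K$ is preserved, and solutions of~\eqref{eq:ode} are carried to solutions.
By uniqueness,
\[
\psi_\tau^*\xi(t)=\Xi(t,\tau,\psi_\tau^*\rho_0,\psi_\tau^*u_0)
\qquad\text{for all }(t,\rho_0,u_0)\in\mathcal O .
\]
Near $x_0$ the map $\psi_\tau$ is the translation by $\tau$.
Evaluating at $x_0$ therefore gives, in coordinates,
\begin{equation}\label{eq:translation}
\xi(t)(x_0+\tau)=\Xi(t,\tau,\psi_\tau^*\rho_0,\psi_\tau^*u_0)(x_0).
\end{equation}
The right side is a smooth function of $(t,\rho_0,u_0,\tau)$.
Indeed, the pullback of smooth data is smooth in $(\tau,\rho_0,u_0)$ by (F5), the map $\Xi$ is smooth, and evaluation at $x_0$ is a bounded linear map on $H^s$.
As $x_0$ was arbitrary, \eqref{eq:translation} shows that $\xi(t)(x)$ is smooth on $\mathcal O\times M$.
By (F5), this is the assertion.
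\end{proof}

\end{document}
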